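\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title[An injective space with few operators]{An injective Banach space with few operators which is not isomorphic to its square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC an infinite extremally disconnected compact space $S$ such that every operator on the $1$-injective Banach space $C(S)$ is a multiplication plus an operator which preserves no copy of $C(b)$ for any nonempty clopen $b\subseteq S$. Operators of the latter kind form an ideal, and the quotient by this ideal is the commutative algebra $C(S)$. It follows that an infinite dimensional injective Banach space need not be isomorphic to its square. In fact $C(S)^{n+1}$ does not embed into $C(S)^n$ for any $n$, and the real space $C(S)$ has no complex structure. There are $2^\cc$ mutually nonembeddable spaces of this kind of density $\cc$, and $1$-injective spaces not isomorphic to their squares exist in every density that an infinite dimensional $1$-injective space can have. The construction uses an almost disjoint family, as do those by which Mr\'owka, and Ghasemi and Koszmider, eliminated multipliers.
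\end{abstract}

\maketitle

\section{introduction}

The most familiar infinite dimensional injective Banach space is $\ell_\infty$, and separating the even coordinates from the odd ones shows that it is isomorphic to its square. Recall that a Banach space $X$ is \emph{injective} if every operator from a subspace of a Banach space into $X$ extends to the whole space, and \emph{$1$-injective} if this can always be done without increasing the norm. The $1$-injective spaces are, isometrically, the spaces $C(S)$ with $S$ compact and extremally disconnected (Goodner, Nachbin, Kelley and Hasumi; see \cite{kelley,hasumi}). The other classical infinite dimensional examples behave like $\ell_\infty$. The spaces $\ell_\infty(\Gamma)$ and $L_\infty(\mu)$ are isomorphic to their squares, and so are all infinite dimensional injective subspaces of $\ell_\infty$ (Lindenstrauss \cite{lindenstrauss}) and all infinite dimensional injective biduals (Haydon \cite{haydon}). Self-similarity of this kind is what allows one to identify injective spaces by Pe\l czy\'nski's decomposition method. Thus a basic question of the isomorphic theory of these spaces, for which we refer to Rosenthal's papers \cite{rosenthal-acta,rosenthal-studia} and to the monograph \cite{book}, is the following:
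\begin{center}
\emph{Is every infinite dimensional injective Banach space isomorphic to its square?}
\end{center}
To our knowledge it has remained open even for $1$-injective spaces.

In this paper we answer it in the negative, without additional set-theoretic assumptions. Our main result, Theorem \ref{main}, gives an infinite extremally disconnected compact space $S$ for which the algebra $\LL(C(S))$ of all operators on $C(S)$ fits into a split exact sequence of Banach algebras
$$0\rightarrow \mathcal N\rightarrow \LL(C(S))\xrightarrow{\ \Delta\ } C(S)\rightarrow 0.\leqno(*)$$
The splitting sends a function to the operator of multiplication by it. The ideal $\mathcal N$ consists of the operators which are not bounded below on any subspace isomorphic to $C(b)$, where $b\subseteq S$ is clopen and nonempty. It follows that $C(S)^{n+1}$ is not isomorphic even to a subspace of $C(S)^n$, and that $C(b)$ embeds into $C(c)$ only if $b\subseteq c$ (Corollary \ref{ranks}). The space has density continuum, the least possible for an infinite dimensional injective space. We also obtain $2^\cc$ mutually nonembeddable examples, and counterexamples of all larger densities $\kappa=\kappa^\omega$.

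Many $C(K)$ spaces are known not to be isomorphic to their squares. Semadeni's space $C[0,\omega_1]$ \cite{semadeni} and the spaces induced by almost disjoint families of Marciszewski \cite{marciszewski} and of Koszmider and Laustsen \cite{kl} contain complemented copies of $c_0$, so they are not injective. Closer to our theorem are the spaces with few operators of Koszmider \cite{koszmider} and Plebanek \cite{plebanek} (see also \cite{kss}), where $(*)$ is obtained with the weakly compact operators in place of $\mathcal N$. These spaces are not isomorphic to their hyperplanes. On the other hand, every infinite dimensional injective space contains a complemented copy of $\ell_\infty$ \cite{rosenthal-studia}, and so is isomorphic to its hyperplanes. The difficulty is visible in the Boolean algebras involved. In those constructions unwanted operators are destroyed by omitting suitable suprema or separations, whereas the algebra of clopen subsets of an extremally disconnected space is complete.

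We borrow the use of an almost disjoint family in a recursion of length continuum from the construction by Ghasemi and Koszmider \cite{gk} of a $C^*$-algebra with no nontrivial multipliers, itself modelled on a construction of Mr\'owka \cite{mrowka}. There the branches of the Cantor tree serve as continuum many almost independent building blocks, and every multiplier acquires scalar coefficients. A recursion of length continuum then allots to each task its own blocks, until only the multipliers with trivial coefficients survive. We use the branches and the recursion differently.

First, a branch is not used as a set of isolated points. It determines a pattern of intersections among clopen sets, which stays in place when the algebra is completed. Almost disjointness guarantees that no operator can reproduce the pattern of one branch using the patterns of the others. Second, there are $2^\cc$ operators, too many to be listed in the recursion. We list the clopen sets instead, and place inside each of them patterns which occur nowhere else. Given an operator, a second recursion of length continuum selects a point at which that operator acts as a scalar. A different application of almost disjoint families to injectivity can be found in the recent paper \cite{lhs}.

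Some other ingredients also have a history. The patterns are made of slaloms, and belong to the circle of ccc algebras without strictly positive measures studied by Gaifman \cite{gaifman}, Argyros \cite{argyros} and Bell \cite{bell}. Separating different kinds of slaloms by rapidly growing parameters is a technique of Goldstern and Shelah \cite{gs}. Placing distinct obstructions below distinct elements is the usual way to build rigid Boolean algebras, including complete ones (see Shelah \cite{shelah}). Such rigidity concerns Boolean homomorphisms, and what we need is an obstruction to arbitrary bounded operators.

The paper is organized as follows. Section 2 collects standard facts and introduces the diagonal $\Delta(R)$ of an operator $R$. In Section 3 we attach a pattern to each branch of the Cantor tree and prove an amalgamation lemma. Section 4 contains the recursion which produces the Boolean algebra. In Section 5 we find the points at which a given operator acts as a scalar, and deduce that $\Delta$ is multiplicative. The main theorem and its consequences are in Section 6.

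The scalars are real or complex. Operators are bounded and linear, an embedding is an operator which is bounded below, and compact spaces are Hausdorff. We identify $C(K)^*$ with the space of Radon measures on $K$. For $g\in C(K)$ we write $M_g$ for multiplication by $g$. For a clopen $b\subseteq K$ we put $P_b=M_{\chi_b}$ and identify $C(b)$ with the range of $P_b$. A number $n\in\N$ is identified with the set $\{0,\dots,n-1\}$, and $\cc$ is the cardinality of the continuum.

\section{preliminaries}

\subsection{Boolean algebras}
For the facts in this subsection see \cite{koppelberg}. The elements of a Boolean algebra $\B$ are identified with the clopen subsets of its Stone space $\St(\B)$, whose points are the ultrafilters of $\B$. The space $\St(\B)$ is extremally disconnected exactly when $\B$ is complete. An algebra is \emph{ccc} if all its antichains are countable.

A subalgebra of $\B$ is \emph{regular} if its maximal antichains remain maximal in $\B$. In this case suprema which exist in the subalgebra are also suprema in $\B$. Regularity is transitive, and every algebra is dense, hence regular, in its completion. If each term of a chain of algebras is regular in the later terms, then it is regular in the union of the chain. If $q:L\to K$ is a continuous open surjection of zero-dimensional compact spaces, then preimages of dense sets are dense, so $b\mapsto q^{-1}[b]$ identifies $\Clop(K)$ with a regular subalgebra of $\Clop(L)$.

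\subsection{Extremally disconnected spaces}
Let $S$ be compact and extremally disconnected. Every bounded continuous function on a dense subspace of $S$ extends continuously to $S$ (\cite[6M]{gj}). For clopen sets $b_1,\dots,b_n\subseteq S$ the space $\bigoplus_i C(b_i)$ is injective. Therefore every embedding of this space into a Banach space has a left inverse.

\subsection{The diagonal of an operator}
The material of this subsection is essentially the known projection of the regular operators onto the center (cf.\ \cite[Section 3.3]{aa}). We prove it in the form we need. Let $S$ be compact and extremally disconnected. For $R\in\LL(C(S))$ and $z\in S$ put
$$\lambda_R(z)=(R^*\delta_z)(\{z\}).$$

\begin{lemma}\label{almost-diagonal}
Let $R\in\LL(C(S))$ and $\varepsilon>0$. Every nonempty clopen $b_0\subseteq S$ contains a nonempty clopen $b$ such that
\begin{equation}\label{diag}
|(Rf)(z)-\lambda_R(z)f(z)|\leq\varepsilon\|f\|\qquad\text{for all } z\in b \text{ and } f\in C(b).
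\end{equation}
\end{lemma}

\begin{proof}
Write $\mu_z=R^*\delta_z$, and for a nonempty clopen $c$ let $m(c)=\sup_{z\in c}|\mu_z|(c)$. Let $m_0$ be the infimum of $m(c)$ over the nonempty clopen $c\subseteq b_0$. Choose a nonempty clopen $b\subseteq b_0$ with $m(b)<m_0+\varepsilon$. It suffices to show that $|\mu_z|(b\setminus\{z\})\leq\varepsilon$ for every $z\in b$.

Suppose that this fails at $z$. By regularity of $\mu_z$ there is a clopen $x$ with $z\in x\subseteq b$ and $|\mu_z|(b\setminus x)>\varepsilon$. The function $y\mapsto|\mu_y|(b\setminus x)$ is lower semicontinuous, being the supremum of the functions $|Rf|$ with $f$ in the unit ball of $C(b\setminus x)$. So it exceeds $\varepsilon$ on a clopen $c$ with $z\in c\subseteq x$. For $y\in c$ we have
$$|\mu_y|(c)\leq|\mu_y|(b)-|\mu_y|(b\setminus x)\leq m(b)-\varepsilon.$$
Hence $m(c)\leq m(b)-\varepsilon<m_0$, a contradiction.
\end{proof}

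\begin{lemma}\label{diagonal}
For every $R\in\LL(C(S))$ there is a unique $\Delta(R)\in C(S)$ which agrees with $\lambda_R$ on some dense $G_\delta$ set. Moreover:
\begin{enumerate}
\item $\Delta$ is linear, $\|\Delta(R)\|\leq\|R\|$, and $\Delta(M_g)=g$ for all $g\in C(S)$;
\item if $\Delta(R)\neq0$, then $R$ is bounded below on $C(b)$ for some nonempty clopen $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\geq1$ let $O_i$ be the union of all clopen sets $b$ which satisfy \eqref{diag} with $\varepsilon=1/i$. It is open, and it is dense by Lemma \ref{almost-diagonal}. On each such $b$ the function $\lambda_R$ is within $1/i$ of the continuous function $R\chi_b$. So $\lambda_R$ is continuous at every point of the dense $G_\delta$ set $D=\bigcap_iO_i$. Let $\Delta(R)$ be the continuous extension of $\lambda_R\rest D$. Uniqueness and (1) follow, since the intersection of two dense $G_\delta$ sets is dense.

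If $\Delta(R)\neq0$, then $\lambda_R(z)\neq0$ for some $z\in D$. Hence there are $\varepsilon>0$ and a clopen $b_0\ni z$ such that $|\lambda_R|\geq2\varepsilon$ on $b_0$. Take $b\subseteq b_0$ as in Lemma \ref{almost-diagonal}. Applying \eqref{diag} at a point of $b$ where $|f|$ attains its maximum, we get $\|Rf\|\geq\varepsilon\|f\|$ for every $f\in C(b)$.
\end{proof}

In general $\Delta$ is not multiplicative, as the shifts on $\ell_\infty$ show. Our goal is to construct $S$ for which it is.

\section{Slaloms along the branches of the Cantor tree}

Identify $\N$ with the Cantor tree $2^{<\N}$ by any bijection. The branches of the tree then form a family $\CC$ of $\cc$ infinite subsets of $\N$ which is almost disjoint, that is, any two of its members have finite intersection. Until Corollary \ref{many} we fix a subfamily $\A\subseteq\CC$ of cardinality $\cc$ and an enumeration $\A=\{A_\xi:\xi<\cc\}$ without repetitions.

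Put $j_0=1$ and define recursively
\begin{equation}\label{parameters}
t_n=2^{\prod_{m<n}(k_m+1)},\qquad k_n=(n+1)\,t_n\,j_n,\qquad j_{n+1}=2(n+1)k_n .
\end{equation}
The sequence $(j_n)$ is increasing and $j_n\geq2n$. The number $t_n$ counts the sets of partial functions $s$ on $n$ such that $s(m)<k_m$ for all $m\in\dom s$.

For $A\in\CC$ let $V(A)$ be the set of all functions $\eta$ with domain $A$ such that $\eta(n)<k_n$ for every $n\in A$. The sets $V(A)$ are pairwise disjoint. We write $\eta\rest n$ for the restriction of $\eta$ to $n\cap\dom\eta$, and $\sigma\rest n=\{\eta\rest n:\eta\in\sigma\}$ for a set $\sigma$ of such functions.

\begin{definition}
Let $A\in\CC$. A set $a\subseteq V(A)$ is called admissible if
$$|\{\eta(n):\eta\in a\}|\leq j_n\qquad\text{for every } n\in A.$$
A family $(y_\eta)_{\eta\in V(A)}$ of clopen subsets of a compact space $K$ is called an $A$-pattern if $\{\eta: w\in y_\eta\}$ is admissible for every $w\in K$.
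\end{definition}

In other words, the members of an admissible set pass through a common slalom of width $j_n$. The empty set and the singletons are admissible, and a set is admissible if and only if all its finite subsets are. So the admissible sets form a compact subspace $K(A)$ of $2^{V(A)}$.

\begin{lemma}\label{colouring}
Suppose that $V(A)=\bigcup_{i\in\N}H_i$. Then there is $i$ such that for all but finitely many $n\in A$ one can find $\eta_0,\dots,\eta_{k_n-1}\in H_i$ with $\eta_v(n)=v$ for all $v<k_n$.
\end{lemma}

\begin{proof}
Otherwise we can choose distinct $n_i\in A$ and values $v_i<k_{n_i}$ such that no member of $H_i$ takes the value $v_i$ at $n_i$. An element $\eta\in V(A)$ with $\eta(n_i)=v_i$ for all $i$ then belongs to no $H_i$.
\end{proof}

\begin{lemma}\label{sum}
Let $(y_\eta)_{\eta\in V(A)}$ be an $A$-pattern in $K$, let $L$ be compact, and let $R:C(K)\to C(L)$ be an operator. Suppose that $n\in A$ and that, for each $v<k_n$, we have $\eta_v\in V(A)$ with $\eta_v(n)=v$ and $f_v\in C(y_{\eta_v})$ with $\|f_v\|\leq1$. Then
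$$\sum_{v<k_n}|Rf_v|\leq j_n\|R\|\qquad\text{everywhere on } L.$$
\end{lemma}

\begin{proof}
A point of $K$ lies in at most $j_n$ of the sets $y_{\eta_v}$. So $\|\sum_v\alpha_vf_v\|\leq j_n$ whenever all $|\alpha_v|=1$. Given $w\in L$, choose such scalars with $\alpha_v(Rf_v)(w)=|(Rf_v)(w)|$.
\end{proof}

From now on $V_\xi=V(A_\xi)$ and $V=\bigcup_{\xi<\cc}V_\xi$.

\begin{definition}\label{condition}
A condition is a pair $p=(\sigma,\tau)$ of disjoint finite subsets of $V$ such that $\sigma\cap V_\xi$ is admissible for every $\xi<\cc$. We say that $N\in\N$ separates $p$ if $|\sigma\cup\tau|\leq N$ and, for all $\eta,\theta\in\sigma\cup\tau$,
\begin{enumerate}
\item $\eta\rest N=\theta\rest N$ implies $\eta=\theta$;
\item $N\cap\dom\eta=N\cap\dom\theta$ implies $\dom\eta=\dom\theta$.
\end{enumerate}
In this case the triple $(N,\sigma\rest N,\tau\rest N)$ is called a type of $p$.
\end{definition}

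Every condition is separated by all sufficiently large $N$, and there are only countably many types. Unions of conditions are taken coordinatewise.

\begin{lemma}\label{amalgamation}
Let $p_i=(\sigma_i,\tau_i)$, $i\in J$, be finitely many conditions which have a common type with first coordinate $N$. Suppose that $n\geq N$ and that
\begin{enumerate}
\item the set $\sigma_i\rest n$ does not depend on $i$;
\item $N|J|\leq j_m$ for every $m\geq n$ which lies in the domain of some member of $\bigcup_i\sigma_i$.
\end{enumerate}
Then $\bigcup_{i\in J}p_i$ is a condition.
\end{lemma}

\begin{proof}
Let $\sigma=\bigcup_i\sigma_i$ and $\tau=\bigcup_i\tau_i$. If $\eta\in\sigma_i\cap\tau_{i'}$, then $\eta\rest N$ belongs both to $\sigma_i\rest N$ and to $\tau_{i'}\rest N=\tau_i\rest N$. This is impossible, as $N$ separates $p_i$. So $\sigma\cap\tau=\emptyset$.

Fix $\xi$ with $\sigma\cap V_\xi\neq\emptyset$, and fix $m\in A_\xi$. We must show that the members of $\sigma\cap V_\xi$ take at most $j_m$ values at $m$. If $m\geq n$, this holds because $|\sigma|\leq N|J|\leq j_m$.

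Suppose that $m<n$. Choose $i_0\in J$ and $\theta_0\in\sigma_{i_0}\cap V_\xi$. By (1), for each $\eta\in\sigma\cap V_\xi$ there is $\theta\in\sigma_{i_0}$ with $\theta\rest n=\eta\rest n$. Then
$$N\cap\dom\theta=N\cap A_\xi=N\cap\dom\theta_0,$$
so $\theta\in V_\xi$ by Definition \ref{condition} (2). Also $\theta(m)=\eta(m)$. Thus every value taken at $m$ on $\sigma\cap V_\xi$ is already taken on the admissible set $\sigma_{i_0}\cap V_\xi$.
\end{proof}

\section{Placing patterns below all elements of a complete algebra}

A condition $p=(\sigma,\tau)$ is said to be \emph{below $\xi$} if $\sigma\cup\tau\subseteq\bigcup_{\zeta<\xi}V_\zeta$. For any condition $p$, intersecting both coordinates with $\bigcup_{\zeta<\xi}V_\zeta$ gives a condition below $\xi$, which we denote by $p^\xi$.

There are $\cc$ pairs $(Q,l)$, where $Q$ is a countable set of conditions and $l$ is a positive integer. Let $(Q_\xi,l_\xi)_{\xi<\cc}$ list them so that each pair occurs $\cc$ times, and hence at unboundedly many $\xi<\cc$.

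We define by recursion complete Boolean algebras $\B_\xi$ for $\xi\leq\cc$, each regular in the later ones. At the same time we define nonzero elements $u_\xi\in\B_\xi$ and elements $x_\eta\in\B_{\xi+1}$ for $\eta\in V_\xi$. For a condition $p=(\sigma,\tau)$ below $\xi$ we write
$$[p]=\bigwedge_{\eta\in\sigma}x_\eta\wedge\bigwedge_{\eta\in\tau}-x_\eta\in\B_\xi .$$

Let $\B_0=\{0,1\}$. For a limit ordinal $\xi$ let $\B_\xi$ be the completion of $\bigcup_{\zeta<\xi}\B_\zeta$.

Suppose that $\xi<\cc$ and $\B_\xi$ is given. If all members of $Q_\xi$ are below $\xi$ and the supremum of $\{[p]:p\in Q_\xi\}$ in $\B_\xi$ is nonzero, let $u_\xi$ be this supremum. Otherwise let $u_\xi=1$. Consider the compact zero-dimensional space
$$L_\xi=\{(s,a)\in\St(\B_\xi)\times K(A_\xi):\ a=\emptyset\ \text{ or }\ s\in u_\xi\}.$$
The first projection maps $L_\xi$ onto $\St(\B_\xi)$, and we use it to regard $\B_\xi$ as a subalgebra of $\Clop(L_\xi)$. For $\eta\in V_\xi$ put
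$$x_\eta=\{(s,a)\in L_\xi:\eta\in a\},$$
and let $\B_{\xi+1}$ be the completion of $\Clop(L_\xi)$.

To complete the step we check regularity. The sets $b\wedge[q]$, where $b\in\B_\xi$ and $q=(\sigma,\tau)$ is a condition with $\sigma\cup\tau\subseteq V_\xi$, form a base of $L_\xi$. Considering the points $(s,\sigma)$, we see that
\begin{equation}\label{projection}
\text{the first projection of } b\wedge[q] \text{ is }
\begin{cases} b&\text{if }\sigma=\emptyset,\\ b\wedge u_\xi&\text{if }\sigma\neq\emptyset.\end{cases}
\end{equation}
So the projection is open, and $\B_\xi$ is regular in $\B_{\xi+1}$.

We put $\B=\B_\cc$ and $S=S(\A)=\St(\B)$.

\begin{lemma}\label{pattern}
Let $\xi<\cc$.
\begin{enumerate}
\item $(x_\eta)_{\eta\in V_\xi}$ is an $A_\xi$-pattern of nonempty clopen subsets of $S$, all contained in $u_\xi$.
\item If $s$ is an ultrafilter of $\B_\xi$ containing $u_\xi$ and $\eta\in V_\xi$, then some ultrafilter of $\B_{\xi+1}$ includes $s\cup\{x_\eta\}$.
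\end{enumerate}
\end{lemma}

\begin{proof}
In $\Clop(L_\xi)$, and hence in $\B$, we have $x_\eta\leq u_\xi$, and $\bigwedge_{\eta\in\sigma}x_\eta=0$ for every finite $\sigma\subseteq V_\xi$ which is not admissible. If $s\in u_\xi$, then $(s,\{\eta\})$ is a point of $L_\xi$ lying in $x_\eta$. This proves (2) and shows that $x_\eta\neq0$.
\end{proof}

\begin{definition}
A condition $p=(\sigma,\tau)$ is called determined if $[p^\xi]\leq u_\xi$ for every $\xi$ such that $\sigma\cap V_\xi\neq\emptyset$.
\end{definition}

\begin{lemma}\label{determined}
\begin{enumerate}
\item If $p$ is determined, then $[p]\neq0$.
\item For every $\xi\leq\cc$ and every nonzero $b\in\B_\xi$ there is a determined condition $p$ below $\xi$ with $[p]\leq b$.
\item If the union of finitely many determined conditions is a condition, then it is determined.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on the number of sets $V_\xi$ which meet $\sigma\cup\tau$, where $p=(\sigma,\tau)$. For the empty condition $[p]=1$. Otherwise let $\xi$ be the largest ordinal such that $V_\xi$ meets $\sigma\cup\tau$. The condition $p^\xi$ is determined, so $[p^\xi]\neq0$. Since $p$ is determined, \eqref{projection} shows that the first projection of $[p]\subseteq L_\xi$ is $[p^\xi]$. So $[p]\neq0$.

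(2) We use induction on $\xi$. The case $\xi=0$ is trivial, and at a limit ordinal the union of the earlier algebras is dense. A nonzero element of $\B_{\xi+1}$ lies above a nonempty basic set $b\wedge[q]$ as in \eqref{projection}. By the inductive hypothesis there is a determined $p$ below $\xi$ such that $[p]$ is contained in the first projection of this set. Then $p\cup q$ is a condition, it is determined by \eqref{projection}, and $[p\cup q]\leq b\wedge[q]$.

(3) Let $p=(\sigma,\tau)$ be the union of the conditions $p_i=(\sigma_i,\tau_i)$. If $\sigma$ meets $V_\xi$, then so does some $\sigma_i$, and $[p^\xi]\leq[p_i^\xi]\leq u_\xi$.
\end{proof}

\begin{proposition}\label{algebra}
The algebra $\B$ is ccc and has cardinality $\cc$. Every countable subset of $\B$ is contained in $\B_\xi$ for some $\xi<\cc$. For every nonzero $u\in\B$ and every $l\geq1$ there are unboundedly many $\xi<\cc$ such that $u_\xi=u$ and $l_\xi=l$.
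\end{proposition}

\begin{proof}
Suppose that two determined conditions $p$ and $q$ have a common type with first coordinate $N$. Since $2N\leq j_m$ for all $m\geq N$, Lemma \ref{amalgamation} applies with $n=N$, and $p\cup q$ is a condition. By Lemma \ref{determined} (3) and (1) we get $[p]\wedge[q]\neq0$. There are countably many types, so Lemma \ref{determined} (2) implies that $\B$ is ccc.

Let $u\in\B$ be nonzero. Taking a maximal antichain below $u$ among the elements $[p]$ with $p$ determined, we find a countable set $Q$ of conditions such that $u=\sup\{[p]:p\in Q\}$. The cofinality of $\cc$ is uncountable, so all members of $Q$ are below some $\xi_0<\cc$. By regularity, for $\xi\geq\xi_0$ the supremum of $\{[p]:p\in Q\}$ in $\B_\xi$ is $u$. Thus $u\in\B_{\xi_0}$, and $u_\xi=u$ whenever $\xi\geq\xi_0$ and $Q_\xi=Q$. This proves the last assertion. Using the cofinality of $\cc$ once more, we obtain the assertion about countable subsets.

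We have also shown that $|\B|\leq\cc$. Conversely, each pair $(\{\eta\},\{\theta\})$ with distinct $\eta,\theta\in V_0$ is a determined condition, because $u_0=1$. So the $\cc$ elements $x_\eta$ with $\eta\in V_0$ are distinct.
\end{proof}

\section{Eliminating the nonlocal part of an operator}

The next lemma is where almost disjointness is used. It says that an operator cannot reproduce the pattern of a branch in a part of $S$ where this pattern has not been placed.

\begin{lemma}\label{key}
Let $A\in\CC$ and $d\in\B$. Assume that either $A\notin\A$, or $A=A_\xi$ and $d\wedge u_\xi=0$. If $(y_\eta)_{\eta\in V(A)}$ is an $A$-pattern in a compact space $K$ and $R:C(K)\to C(S)$ is an operator, then
$$\inf_{\eta\in V(A)}\|P_dRP_{y_\eta}\|=0.$$
\end{lemma}

\begin{proof}
Suppose that all these norms exceed some $\varepsilon>0$. For each $\eta\in V(A)$ choose $f_\eta\in C(y_\eta)$ with $\|f_\eta\|\leq1$ such that $|Rf_\eta|>\varepsilon$ at some point of $d$. By continuity and Lemma \ref{determined} (2) there is a determined condition $p_\eta=(\sigma_\eta,\tau_\eta)$ such that
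$$[p_\eta]\leq d\qquad\text{and}\qquad|Rf_\eta|>\varepsilon\ \text{ on }[p_\eta].$$

No $\theta\in\sigma_\eta$ has domain $A$. This is clear if $A\notin\A$. If $A=A_\xi$, such a $\theta$ would give $0\neq[p_\eta]\leq d\wedge x_\theta\leq d\wedge u_\xi=0$. Hence, by almost disjointness, we can choose $N_\eta$ which separates $p_\eta$ and satisfies
\begin{equation}\label{ad}
A\cap\dom\theta\subseteq N_\eta\qquad\text{for all }\theta\in\sigma_\eta.
\end{equation}

Divide $V(A)$ into countably many classes according to the type of $p_\eta$ with first coordinate $N_\eta$. Let $H$ be a class given by Lemma \ref{colouring}, and let $N$ be the common value of $N_\eta$ for $\eta\in H$. Fix $n\in A$ so large that $n\geq N$, that $(n+1)\varepsilon>\|R\|$, and that there are $\eta_v\in H$ with $\eta_v(n)=v$ for all $v<k_n$.

There are at most $t_n$ possibilities for $\sigma_{\eta_v}\rest n$. So there is $J\subseteq k_n$ such that $\sigma_{\eta_v}\rest n$ is the same for all $v\in J$ and
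$$|J|\geq k_n/t_n=(n+1)j_n.$$
We verify hypothesis (2) of Lemma \ref{amalgamation} for the conditions $p_{\eta_v}$, $v\in J$. Since $n\in A$ and $n\geq N$, it follows from \eqref{ad} that $n$ is not in the domain of any member of any $\sigma_{\eta_v}$. For $m>n$ we have $N|J|\leq nk_n\leq j_{n+1}\leq j_m$ by \eqref{parameters}.

So the union of these conditions is a condition. By Lemma \ref{determined} (3) and (1) there is a point $w\in\bigcap_{v\in J}[p_{\eta_v}]$. Now Lemma \ref{sum} gives
$$(n+1)j_n\varepsilon\leq\sum_{v\in J}|(Rf_{\eta_v})(w)|\leq j_n\|R\|,$$
contrary to the choice of $n$.
\end{proof}

\begin{definition}
An operator $R\in\LL(C(S))$ is called local at $z\in S$ if for every clopen $d$ with $z\notin d$ and every $\varepsilon>0$ there is a clopen $x\ni z$ such that $\|P_dRP_x\|<\varepsilon$.
\end{definition}

\begin{proposition}\label{local-points}
For every $R\in\LL(C(S))$ and every nonempty $G_\delta$ set $G\subseteq S$ there is $z\in G$ at which $R$ is local.
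\end{proposition}

\begin{proof}
Take $w\in G$ and clopen neighbourhoods $b_i$ of $w$, $i\in\N$, with $\bigcap_ib_i\subseteq G$. By Proposition \ref{algebra} there is $\xi_0<\cc$ such that all $b_i$ belong to $\B_{\xi_0}$. We construct an increasing chain of ultrafilters $z_\xi$ of $\B_\xi$ for $\xi_0\leq\xi\leq\cc$, beginning with $z_{\xi_0}=w\cap\B_{\xi_0}$.

At a limit stage we extend the union of the earlier ultrafilters arbitrarily. If $z_\xi$ is given and $u_\xi\notin z_\xi$, we extend $z_\xi$ arbitrarily to $z_{\xi+1}$. If $u_\xi\in z_\xi$, we apply Lemma \ref{key} to the pattern $(x_\eta)_{\eta\in V_\xi}$ and to $d=S\setminus u_\xi$. It gives $\eta\in V_\xi$ such that
$$\|P_{S\setminus u_\xi}RP_{x_\eta}\|<1/l_\xi.$$
By Lemma \ref{pattern} (2) we can choose $z_{\xi+1}\supseteq z_\xi\cup\{x_\eta\}$.

Let $z=z_\cc$. This ultrafilter contains all $b_i$, so it is a point of $G$. Let $d$ be a clopen set which does not contain the point $z$, and let $l\geq1$. By Proposition \ref{algebra} there is $\xi\geq\xi_0$ with $u_\xi=S\setminus d$ and $l_\xi=l$. Then $u_\xi\in z\cap\B_\xi=z_\xi$. So at stage $\xi$ we chose a neighbourhood $x_\eta$ of $z$ with $\|P_dRP_{x_\eta}\|<1/l$.
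\end{proof}

At a point of locality an operator acts as a scalar, in the following sense.

\begin{lemma}\label{scalar}
If $R$ is local at $z$, then for every $\nu\in C(S)^*$ we have
$$(R^*\nu)(\{z\})=\lambda_R(z)\,\nu(\{z\}).$$
\end{lemma}

\begin{proof}
For $\nu=\delta_z$ this is the definition of $\lambda_R(z)$. By linearity we may therefore assume that $\nu(\{z\})=0$. Let $\varepsilon>0$. Choose a clopen $d$ with $z\notin d$ and $|\nu|(S\setminus d)<\varepsilon$, and then a clopen $x_0\ni z$ with $\|P_dRP_{x_0}\|<\varepsilon$. For every clopen $x$ with $z\in x\subseteq x_0$ we have
$$|(R^*\nu)(x)|\leq\int_d|R\chi_x|\,d|\nu|+\int_{S\setminus d}|R\chi_x|\,d|\nu|\leq\varepsilon\|\nu\|+\varepsilon\|R\|.$$
By regularity of $R^*\nu$ the same bound holds for $|(R^*\nu)(\{z\})|$. Since $\varepsilon$ was arbitrary, $(R^*\nu)(\{z\})=0$.
\end{proof}

\begin{corollary}\label{multiplicative}
$\Delta(TR)=\Delta(T)\Delta(R)$ for all $T,R\in\LL(C(S))$.
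\end{corollary}

\begin{proof}
Let $D$ be a dense $G_\delta$ set on which $\lambda_T$, $\lambda_R$ and $\lambda_{TR}$ agree with $\Delta(T)$, $\Delta(R)$ and $\Delta(TR)$ respectively. If $b$ is a nonempty clopen set, then $b\cap D$ is a nonempty $G_\delta$ set. By Proposition \ref{local-points} it contains a point $z$ at which $R$ is local. Lemma \ref{scalar} applied to $\nu=T^*\delta_z$ gives
$$\lambda_{TR}(z)=(R^*T^*\delta_z)(\{z\})=\lambda_R(z)\lambda_T(z).$$
So the continuous functions $\Delta(TR)$ and $\Delta(T)\Delta(R)$ agree on a dense set.
\end{proof}

\section{The main theorem}

Call an operator on $C(S)$ \emph{negligible} if there is no nonempty clopen $b\subseteq S$ such that the operator is bounded below on some subspace isomorphic to $C(b)$.

\begin{theorem}\label{main}
There is an infinite extremally disconnected compact space $S$ such that the $1$-injective Banach space $C(S)$ has density $\cc$ and the following hold.
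\begin{enumerate}
\item Every operator on $C(S)$ can be written in exactly one way as $M_g+N$, where $g\in C(S)$ and $N$ is negligible.
\item The negligible operators form a closed two-sided ideal $\mathcal N$ of $\LL(C(S))$, and $M_g+N\mapsto g$ induces an isometric algebra isomorphism of $\LL(C(S))/\mathcal N$ onto $C(S)$.
\item $C(S)$ is not isomorphic to $C(S)\oplus C(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the space constructed in Section 4. The algebra $\B$ is complete and has cardinality $\cc$, so $C(S)$ is $1$-injective and has density $\cc$. By Lemma \ref{diagonal} (1) and Corollary \ref{multiplicative}, $\Delta$ is a contractive unital homomorphism of $\LL(C(S))$ onto $C(S)$, and $g\mapsto M_g$ is an isometric right inverse of it. So for (1) and (2) it suffices to show that $\ker\Delta=\mathcal N$.

If $\Delta(R)\neq0$, then $R$ is not negligible by Lemma \ref{diagonal} (2). Conversely, suppose that $R$ is not negligible. Then there are a nonempty clopen $b$ and an embedding $U:C(b)\to C(S)$ such that $RU$ is an embedding. Let $W:C(S)\to C(b)\subseteq C(S)$ be a left inverse of $RU$. In $\LL(C(S))$ we have $W\,R\,(UP_b)=P_b$, and so
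$$\Delta(W)\Delta(R)\Delta(UP_b)=\chi_b\neq0.$$
Hence $\Delta(R)\neq0$.

For (3), suppose that $C(S)\oplus C(S)$ is isomorphic to $C(S)$. Then there are $U_1,U_2,W_1,W_2\in\LL(C(S))$ with $W_1U_1=W_2U_2=I$ and $W_1U_2=0$. Applying $\Delta$, we see that the functions $\Delta(W_1)$ and $\Delta(U_2)$ vanish nowhere, while their product is zero. This is impossible.
\end{proof}

The last argument gives much more.

\begin{corollary}\label{ranks}
Let $b_1,\dots,b_n$ and $c_1,\dots,c_m$ be clopen subsets of $S$. Let $Y$ be a Banach space, possibly zero, into which $C(b)$ does not embed for any nonempty clopen $b\subseteq S$. Then $\bigoplus_{i\leq n}C(b_i)$ embeds into $Y\oplus\bigoplus_{r\leq m}C(c_r)$ if and only if
$$\sum_{i\leq n}\chi_{b_i}\leq\sum_{r\leq m}\chi_{c_r}.$$
In particular, $C(S)^{n+1}$ does not embed into $C(S)^n$, and $C(b)$ embeds into $C(c)$ only if $b\subseteq c$.
\end{corollary}

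\begin{proof}
If the inequality holds, we obtain an embedding by dividing $S$ into finitely many clopen sets on which all $\chi_{b_i}$ and $\chi_{c_r}$ are constant.

Conversely, let $U$ be an embedding and let $W$ be a left inverse of $U$. Write $U$ and $W$ as matrices. Regard their entries between the spaces $C(b_i)$ and $C(c_r)$ as operators on $C(S)$, by composing them with the natural projections and inclusions. The identity $WU=I$ becomes
$$\sum_{r\leq m}W_{ir}P_{c_r}U_{ri'}+N_{ii'}=
\begin{cases}P_{b_i}&\text{if } i=i',\\ 0&\text{if } i\neq i',\end{cases}$$
where each $N_{ii'}$ factors through $Y$ and is therefore negligible. Apply $\Delta$ and evaluate at a point $z\in S$. We find that the diagonal scalar matrix with entries $\chi_{b_i}(z)$ is a product of three matrices, the middle one being diagonal with entries $\chi_{c_r}(z)$. Comparing ranks gives the inequality at $z$.
\end{proof}

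Johnson \cite{johnson} proved that every homomorphism from $\LL(X)$ into a Banach algebra is continuous if $X$ is isomorphic to its square. A real space isomorphic to its square also has a complex structure. Neither conclusion extends to all infinite dimensional injective spaces, the first at least under the continuum hypothesis.

\begin{corollary}
The real space $C(S)$ admits no complex structure. For complex scalars, the continuum hypothesis implies that there is a discontinuous homomorphism from $\LL(C(S))$ into a Banach algebra.
\end{corollary}

\begin{proof}
If $T^2=-I$, then $\Delta(T)^2=-1$, which is impossible for a real function. Under the continuum hypothesis there is a discontinuous homomorphism $\varphi$ from the complex algebra $C(S)$ into a Banach algebra (Dales \cite{dales}, Esterle \cite{esterle}). The homomorphism $\varphi\circ\Delta$ is discontinuous already on the multiplication operators.
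\end{proof}

The density of an infinite dimensional $1$-injective space is the cardinality $\kappa$ of an infinite complete Boolean algebra, so $\kappa=\kappa^\omega$ by a theorem of Pierce (see \cite[\S12]{koppelberg}). Each of these densities carries a counterexample.

\begin{corollary}
For every infinite cardinal $\kappa=\kappa^\omega$ there is a $1$-injective Banach space $X$ of density $\kappa$ such that $X^{n+1}$ does not embed into $X^n$ for any $n\geq1$.
\end{corollary}

\begin{proof}
We first show that if $b\subseteq S$ is clopen and nonempty and $\mu$ is a probability measure, then $C(b)$ does not embed into $L_\infty(\mu)$. Suppose that $U:C(b)\to L_\infty(\mu)$ satisfies $\|Uf\|\geq2\|f\|$ for all $f$. Choose $\xi$ with $u_\xi=b$. For every $\eta\in V_\xi$ the set $E_\eta=\{|U\chi_{x_\eta}|>1\}$ has positive measure. By Lemma \ref{colouring} there is $l\geq1$ such that, for all large $n\in A_\xi$, there are $\eta_v\in V_\xi$ with $\eta_v(n)=v$ and $\mu(E_{\eta_v})>1/l$ for all $v<k_n$. As $L_\infty(\mu)$ is isometric as a lattice to a space $C(L)$, Lemma \ref{sum} gives $\sum_v|U\chi_{x_{\eta_v}}|\leq j_n\|U\|$ almost everywhere. Integrating, we get $k_n/l\leq j_n\|U\|$. This fails for large $n$ by \eqref{parameters}.

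Now let $\mu$ be the usual product measure on $\{0,1\}^\kappa$, and let $X=C(S)\oplus_\infty L_\infty(\mu)$. This space is $1$-injective and has density $\kappa^\omega=\kappa$. The space $Y=L_\infty(\mu)^n$ is again the $L_\infty$ space of a probability measure. So by Corollary \ref{ranks} not even $C(S)^{n+1}$ embeds into $X^n\cong Y\oplus C(S)^n$.
\end{proof}

Finally we vary the almost disjoint family.

\begin{corollary}\label{many}
There are $2^\cc$ compact spaces $S$ as in Theorem \ref{main} such that none of the corresponding spaces $C(S)$ embeds into another.
\end{corollary}

\begin{proof}
Divide $\CC$ into $\cc$ disjoint pairs, and consider the $2^\cc$ families $\A\subseteq\CC$ which contain exactly one member of each pair. For each of them fix a space $S(\A)$ as in Section 4. Let $\A\neq\A'$ be two such families and take $A\in\A\setminus\A'$. By Lemma \ref{pattern} (1), $S(\A)$ carries an $A$-pattern $(x_\eta)$ of nonempty sets. Let $R:C(S(\A))\to C(S(\A'))$ be any operator. Lemma \ref{key} for the family $\A'$ and $d=1$ gives $\inf_\eta\|R\chi_{x_\eta}\|=0$. So $R$ is not an embedding.
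\end{proof}

\end{document}
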